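\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\crochet}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
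\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Infinitely ramified point measures without moments,\\ and the uniqueness of their embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random point measure is \emph{infinitely ramified} when it can be realized as the $n$-th generation of a branching random walk for every $n$. Bertoin and Mallein proved that such a measure is the value at time $1$ of a branching L\'evy process, provided that its intensity has an exponential moment, and they left open whether this process is unique. We remove the moment assumption altogether. We also show that uniqueness fails, already for processes with binary branching at a finite rate. It does hold for finite point measures whose largest atom has an exponential moment, and a stretched exponential moment is not enough for this.
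\end{abstract}

\section{Introduction}

An infinitely divisible law on $\R$ is the law at time $1$ of a L\'evy process. This requires no integrability, and the L\'evy process is unique in law; see \cite{Sato}. Bertoin and Mallein \cite{BM} found a counterpart for random point measures, where branching random walks take the place of random walks. They pointed out two differences with the classical theory: their theorem needs a moment assumption, and it says nothing about uniqueness. We shall see that the first difference can be removed and that the second cannot.

We work in the setting of \cite{BM}. Let $\cP$ be the space of point measures on $\R$ that are finite on every half-line $[-L,\infty)$. An element of $\cP$ is identified with the non-increasing sequence $\x=(x_1,x_2,\ldots)$ of its atoms, completed by terms $-\infty$ if there are finitely many. We write $\varnothing$ for the zero measure, $\crochet{\x,f}=\sum_jf(x_j)$ with $f(-\infty)=0$, and $\ex_z(y)=\e^{zy}$. A \emph{branching random walk} is a process $(Z_k:k\geq0)$ with values in $\cP$ and $Z_0=\delta_0$, in which, at each step, every atom is replaced by an independent copy of $Z_1$ translated to its position. As in \cite{BM}, it is part of the definition that all generations belong to $\cP$. A random point measure $\cZ$ is \emph{infinitely ramified} if, for each $n\in\N$, some branching random walk has its $n$-th generation distributed as $\cZ$.

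Turning to continuous time, let $\sigma^2\geq0$, $a\in\R$, and let $\Lambda$ be a measure on $\cP$ with
\begin{equation}\label{eq:levy}
\Lambda(\{\delta_0\})=0,\quad \int(1\wedge x_1^2)\Lambda(\dd\x)<\infty,\quad \Lambda(x_2>-K)<\infty\ \text{ for all }K>0.
\end{equation}
Consider a population started from one individual at $0$. Each individual is given, independently, a Brownian motion and a Poisson point process with intensity $\dd t\,\Lambda(\dd\x)$. It moves as the L\'evy process with Gaussian coefficient $\sigma^2$ and drift $a$ that jumps by $x_1$ at each atom $(t,\x)$. Jumps with $|x_1|<1$ are compensated, and a jump to $-\infty$ kills the individual. At such an atom, it also begets children at the positions $y+x_j$, $j\geq2$, where $y$ is its position before the jump. Let $Z_t$ be the counting measure of the positions of all individuals alive at time $t$. This system has the branching property, because its driving noises have independent and stationary increments. We call it a \emph{branching L\'evy process} with characteristics $(\sigma^2,a,\Lambda)$ if $Z_t\in\cP$ a.s.\ for every $t\geq0$.

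This construction comes from \cite{BeCF,BM}. It is shown in \cite{BM} that it yields a branching L\'evy process when, for some $\theta\geq0$,
\begin{equation}\label{eq:BMlevy}
\int\Big(\one_{\{x_1>1\}}\e^{\theta x_1}+\sum_{j\geq2}\e^{\theta x_j}\Big)\Lambda(\dd\x)<\infty .
\end{equation}
The main theorem there states that an infinitely ramified point measure with
\begin{equation}\label{eq:BM}
0<\E(\crochet{\cZ,\ex_\theta})<\infty\quad\text{for some }\theta\geq0
\end{equation}
is the value at time $1$ of such a process. Our main result dispenses with \eqref{eq:BM}.

\begin{theorem}\label{thm:main}
Let $\cZ$ be a random point measure in $\cP$ with $\P(\cZ\neq\varnothing)>0$. Then $\cZ$ is infinitely ramified if and only if it has the law of $Z_1$ for some branching L\'evy process $(Z_t:t\geq0)$.
\end{theorem}

Many branching L\'evy processes violate \eqref{eq:BM}. One example is obtained by adding L\'evy motions to a non-explosive Galton--Watson process in continuous time with infinite mean. Another consists of static individuals whose children are born at distance at least $1$ to their left, when $\Lambda(x_2>-K)$ grows faster than any exponential of $K$.

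The proof in \cite{BM} rests on the many-to-one formula, which is of no use when the intensity of $\cZ$ is not even locally finite. The difficulty is that many particles may go far to the left, so many that one of their descendants comes back. We rule this out with an inequality that interlaces the steps of several lineages. It shows that such excursions would be visible in the first three generations of the branching random walk with reproduction law $\cZ$, and would contradict their local finiteness.

We next turn to uniqueness. It was raised in \cite{BM}, and observed in \cite{BCM} for the special class of branching-stable point measures, where it follows from scaling. In general it fails, even under \eqref{eq:BM}.

\begin{theorem}\label{thm:nonunique}
Let $\gamma\in(0,1)$. There are $\epsilon_0>0$ and branching L\'evy processes $Z^\epsilon$, $\epsilon\in[0,\epsilon_0]$, with binary branching at a finite rate and $\E\big(\int\e^{|y|^\gamma}Z_1^\epsilon(\dd y)\big)<\infty$, such that:
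\begin{enumerate}
\item[(i)] the law of $Z_1^\epsilon$ does not depend on $\epsilon$;
\item[(ii)] for every non-integer $t>0$, the laws of $Z_t^\epsilon$, $\epsilon\in[0,\epsilon_0]$, are pairwise distinct.
\end{enumerate}
\end{theorem}

These processes satisfy \eqref{eq:BMlevy} and \eqref{eq:BM} with $\theta=0$. Our last result shows that the exponent $\gamma=1$ cannot be reached.

\begin{theorem}\label{thm:unique}
In Theorem \ref{thm:main}, the law of the branching L\'evy process is determined by that of $\cZ$ if one of the following conditions holds for some $\theta>0$:
\begin{enumerate}
\item[(a)] $\cZ$ has finitely many atoms a.s., and $\E(\e^{\theta\max\cZ})<\infty$;
\item[(b)] $\crochet{\cZ,\ex_\theta}$ has moments of all orders, and each of the variables $\cZ([-L,\infty))$ has a finite exponential moment of some positive order.
\end{enumerate}
\end{theorem}

Condition (a) asks for no moment of the number of atoms. Condition (b) allows infinite birth rates, and covers for instance homogeneous fragmentations, for which $\crochet{\cZ,\ex_1}\leq1$. Two questions are not answered here. We do not know whether uniqueness holds for every infinite point measure that satisfies \eqref{eq:BM} with $\theta>0$. Nor do we give an explicit criterion on $(\sigma^2,a,\Lambda)$ for $Z_t$ to stay in $\cP$.

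\paragraph*{Organisation of the paper.}
Section \ref{sec:lineages} contains estimates on the branching random walks associated with $\cZ$, uniformly in the number of generations. In Section \ref{sec:limit}, we treat these walks as a triangular array and deduce Theorem \ref{thm:main}. Theorems \ref{thm:nonunique} and \ref{thm:unique} are proved in Sections \ref{sec:nonunique} and \ref{sec:unique}, which can be read independently.

\section{Uniform control of ancestral lineages}\label{sec:lineages}

In this section and the next, $\cZ$ is infinitely ramified and $\P(\cZ\neq\varnothing)>0$. For each $n$, we fix the reproduction law $Q_n$ of a branching random walk whose $n$-th generation is distributed as $\cZ$. Under $\P_n$, let $(\X^v)$ be i.i.d.\ with law $Q_n$, indexed by the Ulam tree of finite words on $\N$. The root has position $0$, and the $j$-th child of $v$ has position $S_{v.j}=S_v+X^v_j$. We call $X_j^v$ its \emph{displacement}. A \emph{particle} is a vertex with a finite position, and it counts among its own ancestors. We write $Z_k=\sum_{|v|=k}\delta_{S_v}$ and $M_k=\max Z_k$.

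A particle $v$ is a \emph{$K$-fork} if $X_2^v>-K$. It is \emph{$(K,m)$-regular} if all the displacements along its lineage exceed $-K$ and at most $m$ of its strict ancestors are $K$-forks. Fix also a continuous function $h$ with $h(x)=x$ for $|x|\leq1$ and $h(x)=0$ for $|x|\geq2$. The aim of this section is the following statement.

\begin{proposition}\label{prop:tight}
\begin{enumerate}
\item[(i)] Let $L,\epsilon>0$. For every sufficiently large $K$, there is $m$ such that for all $n$, with $\P_n$-probability at least $1-\epsilon$, all the particles of generation $n$ in $[-L,\infty)$ are $(K,m)$-regular.
\item[(ii)] For every $K>0$, the sequences
\[
n\int(1\wedge x_1^2)Q_n(\dd\x),\qquad n\int h(x_1)Q_n(\dd\x),\qquad nQ_n(x_2>-K)
\]
are bounded, and
\begin{equation}\label{eq:tails}
\lim_{R\to\infty}\limsup_{n\to\infty}nQ_n(x_1>R)=\lim_{j\to\infty}\limsup_{n\to\infty}nQ_n(x_j>-K)=0.
\end{equation}
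\end{enumerate}
\end{proposition}

Under $\P_n$, the generations $0,n,2n,\ldots$ form a branching random walk with reproduction law $\cZ$. So the probability
\[
\eta(A,L)\coloneqq\P_n\left(\begin{gathered}\text{some particle of generation $2n$ or $3n$ lies in $[-L,\infty)$,}\\ \text{and its ancestor of generation $n$ lies outside $(-A,A)$}\end{gathered}\right)
\]
does not depend on $n$. Since $Z_{2n}$ and $Z_{3n}$ belong to $\cP$, we have
\begin{equation}\label{eq:eta}
\lim_{A\to\infty}\eta(A,L)=0\quad\text{for every }L.
\end{equation}
This is our substitute for \eqref{eq:BM}.

\subsection{An interlacing inequality}

Fix $n$. For a measurable $g:\R\to[0,1]$, set
\[
V_kg(y)\coloneqq1-\E_n\Big(\prod_{|v|=k}\big(1-g(y+S_v)\big)\Big).
\]
These operators are monotone, commute with translations, and satisfy $V_{k+l}=V_kV_l$. For any $g_i\in[0,1]$, the function $\lambda\mapsto1-\prod_i(1-\lambda g_i)$ is concave on $[0,1]$ and vanishes at $0$. Hence
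\begin{equation}\label{eq:concave}
V_k(\lambda g)\geq\lambda V_kg,\qquad0\leq\lambda\leq1.
\end{equation}
For $k\leq l$ and intervals $I,J$, the quantity
\[
\pi_{k,l}(I,J)\coloneqq V_k\big(\one_I\,V_{l-k}\one_J\big)(0)
\]
is the probability that some particle of generation $l$ lies in $J$ and has its ancestor of generation $k$ in $I$. The next lemma is in the spirit of the comparison inequalities for tree-indexed processes of Pemantle and Peres \cite{PP}.

\begin{lemma}[Interlacing]\label{lem:inter}
For all $k_i\leq l_i$ and all intervals $I_i,J_i$, $1\leq i\leq d$,
\[
\pi_{\sum k_i,\sum l_i}\Big(\sum I_i,\sum J_i\Big)\geq\prod_{i=1}^d\pi_{k_i,l_i}(I_i,J_i).
\]
\end{lemma}

\begin{proof}
Write $G\succeq(g_1,\ldots,g_d)$ if $G(y_1+\cdots+y_d)\geq\prod_ig_i(y_i)$ for all $y_1,\ldots,y_d$. Freezing $y_2,\ldots,y_d$ and using \eqref{eq:concave} with $\lambda=\prod_{i\geq2}g_i(y_i)$, we see that this implies $V_kG\succeq(V_kg_1,g_2,\ldots,g_d)$. The same holds for the other coordinates, so that
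\[
G\succeq(g_i)_{i\leq d}\quad\Longrightarrow\quad V_{\sum k_i}G\succeq(V_{k_i}g_i)_{i\leq d}.
\]
Apply this to $\one_{\sum J_i}\succeq(\one_{J_i})_{i\leq d}$ with the integers $l_i-k_i$. Multiply the result by $\one_{\sum I_i}\succeq(\one_{I_i})_{i\leq d}$, apply it again with the integers $k_i$, and evaluate at $0$.
\end{proof}

We now fix $J_0=[-L_0,L_0]$ such that $p\coloneqq\P(\cZ(J_0)\geq1)>0$. Our first application is that a particle can wait near its position, with a probability bounded from below.

\begin{lemma}\label{lem:wait}
There are $c\in(0,1)$ and $K_0<\infty$ such that
\[
\P_n\big(Z_k([-K_0,K_0])\geq1\big)\geq c\qquad\text{for all }0\leq k\leq n.
\]
\end{lemma}

\begin{proof}
On the event $\{Z_n(J_0)\geq1\}$, pick the lexicographically first particle of generation $n$ in $J_0$. Let $s_k$ be a median of the conditional law of the position of its ancestor of generation $k$. Then $s_0=0$ and
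\begin{equation}\label{eq:median}
\pi_{k,n}((-\infty,s_k],J_0)\geq p/2,\qquad\pi_{k,n}([s_k,\infty),J_0)\geq p/2.
\end{equation}
Choose $A$ with $\eta(A,3L_0)<(p/2)^3$. Let $k_1+k_2+k_3=n$ and $s=s_{k_1}+s_{k_2}+s_{k_3}$. By Lemma \ref{lem:inter}, both $\pi_{n,3n}((-\infty,s],3J_0)$ and $\pi_{n,3n}([s,\infty),3J_0)$ are at least $(p/2)^3$. This forces $|s|<A$.

Set $s^*=\max_{k\leq n}|s_k|$. For $k\leq n/2$, the triple $(k,k,n-2k)$ gives $|s_k|\leq(A+s^*)/2$. For $k>n/2$, the triple $(k,n-k,0)$ then gives $|s_k|\leq(3A+s^*)/2$. Thus $s^*\leq3A$, and \eqref{eq:median} shows that $\P_n(M_k\geq-3A)\geq p/2$ for all $k\leq n$.

Considering the descendants of the rightmost particle of generation $k$, we get
\[
\tfrac p2\,\P_n(M_k>K_0)\leq\P(\max\cZ>K_0-3A).
\]
Choose $K_0\geq3A$ such that the right-hand side is at most $p^2/8$. Then $\P_n(|M_k|\leq K_0)\geq p/4$.
\end{proof}

\subsection{Confinement of lineages}

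A \emph{stopping set} is a random finite set $\cL$ of particles of generations at most $n$, none of which is an ancestor of another, with the following property. For each deterministic $\cL_0$, the event $\{\cL=\cL_0\}$ does not depend on the variables $\X^w$ for which $w$ has an ancestor in $\cL_0$.

\begin{lemma}\label{lem:stop}
If all the particles of a stopping set $\cL$ lie in $[y,\infty)$, then for every $m\geq1$,
\[
\P_n(\#\cL\geq m)\leq\frac2c\,\P\big(\cZ([y-K_0,\infty))\geq cm/2\big).
\]
\end{lemma}

\begin{proof}
Condition on $\cL=\cL_0$, where $\#\cL_0\geq m$, and select $m$ particles of $\cL_0$. By Lemma \ref{lem:wait}, each has, with probability at least $c$, a descendant of generation $n$ within distance $K_0$ of itself. The number of those that do is at most $m$ and has mean at least $cm$. It is therefore at least $cm/2$ with probability at least $c/2$.
\end{proof}

Take for $\cL$ a rightmost particle in the first generation $k\leq n$ such that $M_k>A$, with ties broken lexicographically, and $\cL=\emptyset$ if there is no such generation. This gives
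\begin{equation}\label{eq:right}
\lim_{A\to\infty}\sup_n\P_n\Big(\max_{k\leq n}M_k>A\Big)=0.
\end{equation}
Excursions to the left do occur, but the next lemma shows that they do not come back.

\begin{lemma}\label{lem:confine}
For every $L$, the $\P_n$-probability that some particle of generation $n$ in $[-L,\infty)$ has an ancestor outside $[-A,A]$ tends to $0$ as $A\to\infty$, uniformly in $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:right}, it suffices to consider ancestors in $(-\infty,-A)$. Let $b_k(y)$ be the probability that a particle at $y$ in generation $k$ has a descendant of generation $n$ in $[-L,\infty)$, whose lineage visits $(-\infty,-A)$ at some generation between $k$ and $n$. For $y<-A$, we have $b_k(y)=V_{n-k}\one_{[-L,\infty)}(y)$. For $y\geq-A$, we have $b_n(y)=0$ and $b_k(y)=V_1b_{k+1}(y)$ for $k<n$.

Set $G=\one_{(-\infty,-A+K_0)}\,V_n\one_{[-L-2K_0,\infty)}$. We claim that
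\begin{equation}\label{eq:claim}
V_{n-k}G\geq c^2b_k,\qquad0\leq k\leq n.
\end{equation}
Let first $y<-A$, and write $I=[-K_0,K_0]$. By Lemmas \ref{lem:inter} and \ref{lem:wait},
\begin{align*}
V_{n-k}G(y)&\geq\pi_{n-k,2n-k}\big(I,[-L-2K_0-y,\infty)\big)\\
&\geq\pi_{n-k,n-k}(I,I)\;\pi_{0,k}(\{0\},I)\;\pi_{0,n-k}\big(\{0\},[-L-y,\infty)\big)\geq c^2b_k(y).
\end{align*}
For $y\geq-A$, the claim follows by backward induction on $k$, using \eqref{eq:concave}. Taking $k=0$ in \eqref{eq:claim}, we obtain
\[
c^2b_0(0)\leq V_nG(0)\leq\eta(A-K_0,L+2K_0),
\]
and we conclude with \eqref{eq:eta}.
\end{proof}

We next count the forks along confined lineages. Given $A,K>0$, let $T=T(A,K)$ be the set of particles of generation at most $n$ whose strict ancestors all lie in $[-A,\infty)$ and whose ancestral displacements all exceed $-K$. This is a finite tree, and its particles lie in $[-A-K,\infty)$. For $v\in T$, let $d(v)$ be the total number of siblings in $T$ of the ancestors of $v$. At most $d(v)$ strict ancestors of $v$ are $K$-forks.

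\begin{lemma}\label{lem:forks}
For all $A,K>0$, we have $\lim_{m\to\infty}\sup_n\P_n(\max_Td\geq m)=0$. Moreover, when $\max_Td<m$, each generation of $T$ has at most $2^m$ particles.
\end{lemma}

\begin{proof}
Write $d=d_++d_-$, where $d_+$ counts the siblings with a larger index than the ancestor concerned, and $d_-$ those with a smaller index. Let $v$ be the lexicographically first particle of $T$ with $d_+(v)\geq m$. Let $\cL$ be the set of the siblings counted by $d_+(v)$, and $\cL=\emptyset$ if there is no such $v$. Finding $v$ and $\cL$ only involves variables $\X^w$ for which $w$ precedes $v$, whereas the particles of $\cL$ and their descendants come after $v$. So $\cL$ is a stopping set. The same applies to $d_-$, if siblings are visited in the reverse order. Lemma \ref{lem:stop} yields
\[
\P_n\Big(\max_Td\geq2m\Big)\leq\frac4c\,\P\big(\cZ([-A-K-K_0,\infty))\geq cm/2\big),
\]
which proves the first assertion.

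For the second one, start from the root and move repeatedly to a uniformly chosen child in $T$. This walk visits $v$ with probability at least $2^{-d(v)}$, and it visits at most one particle in each generation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tight}}

If $K>2A$, a particle of generation $n$ whose ancestors all lie in $[-A,A]$ belongs to $T(A,K)$. So (i) follows from Lemmas \ref{lem:confine} and \ref{lem:forks}.

To prove (ii), choose $A$ such that, for all $n$, with probability at least $p/2$, there is a particle of generation $n$ whose ancestors all lie in $[-A,A]$. This is possible by Lemma \ref{lem:confine} with $L=L_0$. By monotonicity in $K$, we may assume that $K>2A$. Choose $m$ such that $\P_n(\max_Td\geq m)\leq p/4$ for all $n$. Take $n\geq m$ and set $\ell=\lfloor n/m\rfloor\geq n/(2m)$.

Let $\X(1),\X(2),\ldots$ be the variables attached to the root, to its first child, to the first child of the latter, and so on. Put $R_k=X_1(1)+\cdots+X_1(k)$ and
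\[
C_k\coloneqq\{X_2(i)\leq-K\text{ and }|R_i|\leq2A\text{ for all }1\leq i\leq k\}.
\]
With probability at least $p/4$, we have $\max_Td<m$ and there is a lineage of length $n$ confined to $[-A,A]$. One of the $m$ blocks of generations $\{j\ell,\ldots,(j+1)\ell-1\}$, $0\leq j<m$, then contains no $K$-fork of this lineage. During that block, the lineage has to follow first children. So the analogue of $C_\ell$ occurs for one of the at most $2^m$ particles of $T$ in generation $j\ell$. The set of these particles is determined by the variables attached to earlier generations, and a union bound gives
\begin{equation}\label{eq:calm}
\P_n(C_\ell)\geq c'\coloneqq\frac p{4m2^m}.
\end{equation}

On $C_\ell$, the variables $\X(1),\ldots,\X(\ell)$ all belong to $B\coloneqq\{|x_1|\leq4A,\ x_2\leq-K\}$. Thus $Q_n(B)^\ell\geq c'$, and $\ell\,Q_n(B^c)\leq\log(1/c')$. Conditionally on these variables being in $B$, the sum $R_\ell$ has i.i.d.\ terms bounded by $4A$, say with mean $\mu$ and variance $s^2$, and $|R_\ell|\leq2A$ with probability at least $c'$. By the Berry--Esseen inequality, this probability is at most $CA/\sqrt{\ell s^2}$ for an absolute constant $C$. So $\ell s^2$ is bounded. Chebyshev's inequality then gives $\ell|\mu|\leq2A+\sqrt{\ell s^2/c'}$. Altogether, the sequences
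\[
nQ_n(B^c),\qquad n\int_Bx_1\,Q_n(\dd\x),\qquad n\int_Bx_1^2\,Q_n(\dd\x)
\]
are bounded, and hence so are the three sequences in (ii).

Finally, let $E\subset B^c$. The events $C_k\cap\{\X(k+1)\in E\}$, $0\leq k<\ell$, are disjoint. By \eqref{eq:calm}, their union has probability at least $\ell c'Q_n(E)$. If $E=\{x_1>R\}$ with $R>4A$, this union implies $\max_{k\leq n}M_k>R-2A$. If $E=\{x_j>-K\}$ with $j\geq2$, it provides a stopping set of $j$ siblings in $[-2A-K,\infty)$. So \eqref{eq:tails} follows from \eqref{eq:right} and Lemma \ref{lem:stop}. \qed

\section{From branching random walks to a branching L\'evy process}\label{sec:limit}

We now prove Theorem \ref{thm:main}. We first extract characteristics from the sequence $(Q_n)$, as in the classical theory of triangular arrays. We then show that the regular particles converge to their counterparts in continuous time.

\subsection{The characteristics}

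Let $\overline\cP$ be the compact space of non-increasing sequences in $[-\infty,\infty]$, with the product topology. The sets $\{|x_1|<1/K,\ x_2<-K\}$ form a basis of neighbourhoods of $\delta_0$. By Proposition \ref{prop:tight}(ii), the measures $nQ_n$ are bounded outside each of them. We can thus pass to a subsequence, implicit from now on, along which $nQ_n$ converges vaguely on $\overline\cP\setminus\{\delta_0\}$ to a measure $\Lambda$, and
\[
n\int h(x_1)Q_n(\dd\x)\to b,\qquad n\int h(x_1)^2Q_n(\dd\x)\to b'.
\]
The $\Lambda$-measure of an open set is at most the lower limit of its $nQ_n$-measures. So \eqref{eq:tails} shows that $\Lambda$ is carried by $\cP$. In the same way, \eqref{eq:levy} holds and $b'\geq\int h(x_1)^2\Lambda(\dd\x)$. We set
\[
\sigma^2\coloneqq b'-\int h(x_1)^2\Lambda(\dd\x),\qquad a\coloneqq b-\int\big(h(x_1)-x_1\one_{\{|x_1|<1\}}\big)\Lambda(\dd\x).
\]
From now on, $(Z_t:t\geq0)$ denotes the population built from $(\sigma^2,a,\Lambda)$ as in the Introduction. We do not know yet that it stays in $\cP$.

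Fix $K>0$ such that $\Lambda(x_j=-K)=0$ for all $j$, which excludes only countably many values. Introduce the sub-probability measure
\[
\nu_n(\dd y)\coloneqq Q_n(x_1\in\dd y,\ x_2\leq-K<x_1).
\]
Let $\mu_t$ be the law of the position at time $t$ of the initial individual, restricted to the event that its Poisson point process has no atom in $\{x_1\leq-K\}\cup\{x_2>-K\}$ up to time $t$. Fourier transforms are defined by $\hat\mu(r)=\int\e^{iry}\mu(\dd y)$.

\begin{lemma}\label{lem:walk}
If $k_n/n\to t$, then $\nu_n^{*k_n}\to\mu_t$ weakly.
\end{lemma}

\begin{proof}
Fix $r\in\R$ and set $F(\x)=\e^{irx_1}\one_{\{x_2\leq-K<x_1\}}-1$. By the L\'evy--It\^o decomposition, $\hat\mu_t(r)=\e^{t\Phi(r)}$, where
\[
\Phi(r)=-\frac{\sigma^2}2r^2+iar+\int\big(F(\x)-irx_1\one_{\{|x_1|<1\}}\big)\Lambda(\dd\x).
\]
The function $G(\x)=F(\x)-irh(x_1)+r^2h(x_1)^2/2$ is bounded, $\Lambda$-a.e.\ continuous on $\overline\cP$, and $O(|x_1|^3)$ near $\delta_0$. Since $n\int(1\wedge x_1^2)\,\dd Q_n$ is bounded, we have $n\int G\,\dd Q_n\to\int G\,\dd\Lambda$. Therefore $n(\hat\nu_n(r)-1)=n\int F\,\dd Q_n\to\Phi(r)$, and L\'evy's continuity theorem applies.
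\end{proof}

\subsection{Convergence of the regular particles}

In continuous time, the lineage of an individual alive at time $t$ consists of finitely many pieces of life of its ancestors. Its displacements are the jumps made during these pieces and the displacements at birth. Its $K$-forks are the Poisson atoms with $x_2>-K$ that it meets, including those at which it passes from a parent to a child. This defines $(K,m)$-regular individuals as before. Every individual alive at time $t$ is $(K,m)$-regular for $K$ large enough and $m$ large enough depending on $K$.

Let $g:\R\to[0,1]$ be continuous, and set
\[
u^m_{n,k}(z)\coloneqq1-\E_n\Big(\prod_v\big(1-g(z+S_v)\big)\Big),
\]
where $v$ runs over the $(K,m)$-regular particles of generation $k$. Define $u_t^m(z)$ likewise, with the $(K,m)$-regular individuals alive at time $t$.

\begin{lemma}\label{lem:conv}
For every $m\geq0$, if $k_n/n\to t$ and $z_n\to z$, then $u^m_{n,k_n}(z_n)\to u^m_t(z)$.
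\end{lemma}

\begin{proof}
Put $\Gamma(u;y,\x)=1-\prod_{i:\,x_i>-K}(1-u(y+x_i))$, and agree that $u^{-1}_{n,k}=u_t^{-1}=0$. Decomposing at the first $K$-fork, we get
\begin{align*}
u^m_{n,k}(z)&=\int g(z+y)\nu_n^{*k}(\dd y)+\sum_{j=0}^{k-1}\int\nu_n^{*j}(\dd y)\int_{x_2>-K}\Gamma(u^{m-1}_{n,k-j-1};z+y,\x)\,Q_n(\dd\x),\\
u^m_t(z)&=\int g(z+y)\mu_t(\dd y)+\int_0^t\dd s\int\mu_s(\dd y)\int_{x_2>-K}\Gamma(u^{m-1}_{t-s};z+y,\x)\,\Lambda(\dd\x).
\end{align*}
We argue by induction on $m$, the case $m=-1$ being trivial. The first terms converge by Lemma \ref{lem:walk}. Write the sum as an integral over $s\in[0,k_n/n)$, with $j=\lfloor ns\rfloor$ and $nQ_n$ in place of $Q_n$. For fixed $s<t$, the finite measures $\nu_n^{*j}\otimes nQ_n|_{\{x_2>-K\}}$ converge weakly to $\mu_s\otimes\Lambda|_{\{x_2>-K\}}$.

Suppose that $(y_n,\x^n)\to(y,\x)$, where $\x\in\cP$ has no term equal to $-K$. The number of terms of $\x^n$ that exceed $-K$ is then eventually constant, and the induction hypothesis gives
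\[
\Gamma(u^{m-1}_{n,k_n-j-1};z_n+y_n,\x^n)\to\Gamma(u^{m-1}_{t-s};z+y,\x).
\]
By the extended continuous mapping theorem, the inner integrals converge. They are bounded by $\sup_nnQ_n(x_2>-K)$, so dominated convergence in $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi\geq0$ be continuous, bounded and zero on $(-\infty,-L]$, and take $g=1-\e^{-\phi}$. Given $\epsilon>0$, Proposition \ref{prop:tight}(i) shows that for $K$ large, and then $m$ large,
\[
\big|1-\E(\e^{-\crochet{\cZ,\phi}})-u^m_{n,n}(0)\big|\leq\epsilon\qquad\text{for all }n.
\]
Let $n\to\infty$ using Lemma \ref{lem:conv}. Then let $m\to\infty$ and $K\to\infty$ using monotone convergence. We obtain
\[
\E(\e^{-\crochet{Z_1,\phi}})=\E(\e^{-\crochet{\cZ,\phi}}).
\]
Replacing $\phi$ by $\lambda\phi$ and letting $\lambda\to0$, we see that $Z_1\in\cP$ a.s. Hence $Z_1$ has the law of $\cZ$.

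By the branching property, $(Z_k:k\in\N)$ is then the branching random walk with reproduction law $\cZ$, so it stays in $\cP$. Let $t<k$. For $K$ large, each individual alive at time $t$ has, independently of the others, the same positive probability of being alive at time $k$ within distance $K$ of its position at time $t$. So $Z_t([-L,\infty))=\infty$ would entail $Z_k\notin\cP$ a.s. Thus $Z$ is a branching L\'evy process.

Conversely, if $Z$ is a branching L\'evy process, then $(Z_{k/n}:k\geq0)$ is a branching random walk for every $n$, and $Z_1$ is infinitely ramified.
\end{proof}

\begin{remark}
The embedding theorem of \cite{BM} is recovered as follows. Assume \eqref{eq:BM}, and let $\xi$ be the motion of the initial individual. Keeping only this individual and its children, the compensation formula gives
\[
\E(\crochet{Z_1,\ex_\theta})\geq\E\big(\ex_\theta(\xi_1)\big)\Big(1+\int\sum_{j\geq2}\e^{\theta x_j}\Lambda(\dd\x)\Big).
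\]
Together with \cite[Theorem 25.3]{Sato}, this yields \eqref{eq:BMlevy}.
\end{remark}

\section{Branching L\'evy processes with a common skeleton}\label{sec:nonunique}

This section is devoted to Theorem \ref{thm:nonunique}. Two classical ideas are combined. Distinct Markov generators can have the same exponential because of eigenvalues that differ by $2\pi i$ (compare \cite{Speak}). Also, as in Khintchine's examples, a characteristic function can be modified on an interval without being changed elsewhere. We arrange for a quadratic resonance to occur on a whole band of frequencies.

\subsection{Construction}

Set $\omega(y)=\exp(-2|y|^\gamma)$, so that $\omega(y+y')\geq\omega(y)\omega(y')$. Fix $\gamma'\in(\gamma,1)$ and a real even function $w$ such that $\hat w=1$ on $[-1,1]$, $\hat w=0$ outside $[-2,2]$, and
\[
|w(y)|+|w'(y)|=O\big(\exp(-|y|^{\gamma'})\big).
\]
It suffices to take $\hat w$ in a Gevrey class of order strictly between $1$ and $1/\gamma'$. Let $\kappa$ be the probability density proportional to $w^2*\omega$. Then $\hat\kappa$ vanishes outside $[-4,4]$. Since $\omega(y)\omega(y')\leq\omega(y-y')\leq\omega(y)/\omega(y')$, the ratio $\kappa/\omega$ is bounded away from $0$ and $\infty$.

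Let $\rho\geq10$, and put
\[
\ell=\frac\pi{3\rho},\qquad\alpha=\frac{4\pi}{\sqrt3},\qquad\beta=\frac\alpha2-1>0.
\]
For $j=1,2$, define
\[
v_j(y)=\tfrac12\e^{-ij\rho y}w(y/2),\qquad\zeta_j(y)=\alpha\e^{ij\pi/3}\e^{-ij\rho y}\big(w(y)-w(y-\ell)\big).
\]
Then $\hat v_j$ is supported by $I_j=[j\rho-1,j\rho+1]$, with $\hat v_j(j\rho)=1$, and
\[
\hat\zeta_j(r)=\alpha\big(\e^{ij\pi/3}-\e^{ir\ell}\big)\hat w(r-j\rho).
\]
We have $|\zeta_j|\leq C\ell\kappa$ with $C$ independent of $\rho$. We can thus fix $\rho$ so large that
\[
\nu(\dd y)\coloneqq\alpha\delta_\ell(\dd y)+\big(\kappa+2\Re(\zeta_1+\zeta_2)\big)(y)\,\dd y
\]
is a positive measure. Its mass is $\alpha+1$, and
\begin{equation}\label{eq:flat}
\hat\nu(r)=\alpha\e^{ij\pi/3}\qquad\text{for }r\in I_j,\ j=1,2.
\end{equation}
Next, $|v_j|\leq C\kappa$ and $\int v_j=0$. So there is $\epsilon_0>0$ such that, for $0\leq\epsilon\leq\epsilon_0$,
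\[
q_\epsilon(y,y_1,y_2)\coloneqq\kappa(y)\kappa(y_1)\kappa(y_2)+2\epsilon\,\Re\big(v_2(y)v_1(y_1)v_1(y_2)\big)
\]
is a probability density on $\R^3$, bounded by twice its first term.

The process $Z^\epsilon$ evolves as follows. Each individual moves as a compound Poisson process with jump measure $\nu$. At rate $\beta$, it is replaced by two individuals, with displacements $Y+Y_1$ and $Y+Y_2$, where $(Y,Y_1,Y_2)$ has density $q_\epsilon$. This is a branching L\'evy process with a finite L\'evy measure $\Lambda_\epsilon$, and its total mass is a Yule process. The function $y\mapsto\e^{|y|^\gamma}$ is submultiplicative, so
\[
\E\Big(\int\e^{|y|^\gamma}Z_1^\epsilon(\dd y)\Big)\leq\exp\Big(\int\Big(\sum_{j:\,x_j>-\infty}\e^{|x_j|^\gamma}-1\Big)\Lambda_\epsilon(\dd\x)\Big)<\infty .
\]

\subsection{Proof of Theorem \ref{thm:nonunique}}

For a finite complex measure or an integrable function $m$, write $m\star f(y)=\int f(y+y')m(\dd y')$. Composing two such operators amounts to multiplying the Fourier transforms of their kernels. Let $f:\R\to[-1,1]$ be continuous and set
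\[
f_t^\epsilon(y)=\E\Big(\prod_if(y+x_i)\Big),
\]
where $x_i$ runs over the atoms of $Z_t^\epsilon$. Conditioning on the first event shows that $f_t^\epsilon$ solves the equation
\begin{equation}\label{eq:ode}
\partial_tf_t=\mathcal Gf_t+\beta\,\kappa\star(\kappa\star f_t)^2+2\epsilon\beta\,\Re\big(v_2\star(v_1\star f_t)^2\big),\qquad f_0=f,
\end{equation}
in the space of bounded continuous functions, where $\mathcal Gf=\nu\star f-(\alpha+1+\beta)f$. The right-hand side is locally Lipschitz, so the solution is unique.

By \eqref{eq:flat}, for every bounded continuous $g$,
\[
\mathcal G(v_j\star g)=v_j\star\mathcal Gg=\lambda_j\,v_j\star g,\qquad\lambda_j\coloneqq\alpha\e^{ij\pi/3}-\alpha-1-\beta.
\]
Since $2\e^{i\pi/3}-\e^{2i\pi/3}-1=\e^{i\pi/3}$, our choice of constants gives the resonance
\[
2\lambda_1-\lambda_2=\alpha\e^{i\pi/3}-1-\beta=2\pi i.
\]

The Fourier transforms of $\kappa$, $v_1$, $v_2$ and $\overline{v_2}$ have disjoint supports. Applying $v_1\star$ to \eqref{eq:ode} with $\epsilon=0$, we thus get $v_1\star f_t^0=\e^{\lambda_1t}\,v_1\star f$. Now set
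\[
\psi=v_2\star(v_1\star f)^2,\qquad\chi(t)=\frac{\e^{2\lambda_1t}-\e^{\lambda_2t}}{2\pi i}=\e^{\lambda_2t}\,\frac{\e^{2\pi it}-1}{2\pi i}.
\]
We have $\mathcal G\psi=\lambda_2\psi$ and $\chi'(t)=\lambda_2\chi(t)+\e^{2\lambda_1t}$. Moreover, the operators $\kappa\star$ and $v_1\star$ annihilate both $\psi$ and $\overline\psi$. It follows that $f_t^0+2\epsilon\beta\,\Re(\chi(t)\psi)$ solves \eqref{eq:ode}, and therefore
\[
f_t^\epsilon=f_t^0+2\epsilon\beta\,\Re\big(\chi(t)\psi\big).
\]
As $\chi(1)=0$, the generating functional of $Z_1^\epsilon$ does not depend on $\epsilon$, which proves (i). For $f(y)=\cos(\rho y)$, we find $\psi(y)=\e^{2i\rho y}/4$. As $\chi(t)\neq0$ when $t$ is not an integer, this proves (ii). \qed

\section{Uniqueness under exponential moments}\label{sec:unique}

We conclude with the proof of Theorem \ref{thm:unique}. The idea is that an exponential moment makes the relevant Fourier transforms analytic, so that a perturbation cannot be confined to resonant frequencies. Let $Z$ and $\tilde Z$ be two branching L\'evy processes whose values at time $1$ have the law of $\cZ$. A tilde marks the quantities attached to $\tilde Z$. By the branching property, it suffices to show that $Z_t$ and $\tilde Z_t$ have the same law for each $t\in(0,1)$.

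Let $N_t=Z_t(\R)$ and $\varphi_t(s)=\E(s^{N_t})$. For $k\geq1$ and $\z=(z_1,\ldots,z_k)$, set
\[
H_t^k(s;\z)\coloneqq\E\Big(s^{N_t-k}\sum_{i_1,\ldots,i_k\text{ distinct}}\e^{z_1x_{i_1}+\cdots+z_kx_{i_k}}\Big),
\]
where the $x_i$ are the atoms of $Z_t$. In case (a), we use this with $s\in[0,1)$ and imaginary $z_j$. In case (b), we use it with $s=1$ and real $z_j>\theta$, with the convention $1^\infty=1$. Grouping $k$ individuals alive at time $t'+t$ according to their ancestors at time $t'$ gives
\begin{equation}\label{eq:faa}
H^k_{t'+t}(s;\z)=\sum_\Pi H_{t'}^{\#\Pi}\Big(\varphi_t(s);\big(\textstyle\sum_{j\in B}z_j\big)_{B\in\Pi}\Big)\displaystyle\prod_{B\in\Pi}H_t^{\#B}\big(s;(z_j)_{j\in B}\big),
\end{equation}
where $\Pi$ runs over the partitions of $\{1,\ldots,k\}$.

Let $k\geq2$, and suppose that $\varphi_t=\tilde\varphi_t$ and $H_t^j=\tilde H_t^j$ for $j<k$, at the arguments under consideration. Put $D=H_t^k-\tilde H_t^k$. Computing $H^k_{t+1}-\tilde H^k_{t+1}$ from \eqref{eq:faa} in the two possible orders, we obtain
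\begin{equation}\label{eq:cohom}
D(\varphi_1(s);\z)\prod_{j=1}^kH_1^1(s;z_j)=H_1^1\Big(\varphi_t(s);\sum_{j=1}^kz_j\Big)D(s;\z).
\end{equation}

\subsection{Finite point measures}

Assume (a). The initial individual must have finitely many children before time $1$, since otherwise infinitely many of them would be alive at time $1$. So $N$ is a non-explosive Galton--Watson process in continuous time. Its generator is $u(s)=\int(s^{\x(\R)}-s)\Lambda(\dd\x)$, and $\partial_t\varphi_t=u(\varphi_t)=u\,\varphi_t'$. If $N_1=1$ a.s., both processes reduce to a single L\'evy process and the result is classical. We exclude this case.

Let $q$ be the smallest fixed point of $\varphi_1$ in $[0,1]$. We use the following standard facts \cite[Chapter III]{AN}. For each $s\in[0,1)$, the sequence $s_n\coloneqq\varphi_n(s)$ converges monotonically to $q$. Moreover $\varphi_t(q)=q$ and $\varphi_t'(q)=\e^{\lambda t}$ for some $\lambda\leq0$, with $\lambda<0$ if $q<1$. Both $q$ and $\lambda$ are determined by $\varphi_1$.

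We start with the terms of order $0$ and $1$. The first part of the argument is the classical one for fractional iteration; see \cite{Szek,KMG}.

\begin{lemma}\label{lem:low}
We have $\varphi_t=\tilde\varphi_t$, and $H_t^1(s;ir)=\tilde H_t^1(s;ir)$ for all $s\in[0,1)$ and $r\in\R$. Further, $H_t^1(q;ir)=\e^{t(\lambda+\Psi(r))}$, where $\Psi$ is the characteristic exponent of an infinitely divisible law and depends only on the law of $\cZ$.
\end{lemma}

\begin{proof}
For $s\in(0,1)$, we have
\[
s_{n+1}-s_n=\int_0^1u(\varphi_t(s_n))\,\dd t=u(s)\,\varphi_n'(s)\int_0^1\varphi_t'(s_n)\,\dd t.
\]
The last integral tends to $\int_0^1\e^{\lambda t}\dd t$. So $u$ is determined by $\varphi_1$, and $\varphi_t=\tilde\varphi_t$.

Write $a_t(s;r)=H_t^1(s;ir)$. This is also defined at $s=q$, and
\begin{equation}\label{eq:unif}
|a_t(s;r)-a_t(q;r)|\leq|\varphi_t'(s)-\varphi_t'(q)|\longrightarrow0\qquad\text{as }s\to q.
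\end{equation}
By \eqref{eq:faa}, the functions $\e^{-\lambda t}a_t(q;\cdot)$ are the Fourier transforms of a convolution semigroup of probability measures, measurable in $t$. Such a semigroup is determined by its value at time $1$. This gives the last assertion, and $a_t(q;r)=\tilde a_t(q;r)\neq0$.

Again by \eqref{eq:faa}, we have $a_t(\varphi_1(s);r)\,a_1(s;r)=a_1(\varphi_t(s);r)\,a_t(s;r)$, and the same identity holds with $\tilde a_t$ in place of $a_t$. Fix $r$. For $s$ close to $q$, none of these factors vanishes, so the ratio $a_t(s;r)/\tilde a_t(s;r)$ is unchanged when $s$ is replaced by $\varphi_1(s)$. It therefore equals its limit at $q$, which is $1$. Both functions are power series in $s$, so they agree on $[0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(a)]
If $q=1$ and $\Re\Psi\equiv0$, then the intensities of $Z_t$ and $\tilde Z_t$ are carried by the same single point, and $\varphi_t=\tilde\varphi_t$ suffices. We exclude this case, and show by induction on $k\geq2$ that $D=H_t^k-\tilde H_t^k$ vanishes.

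For $\mathbf r\in\R^k$, we have $|D(s;i\mathbf r)|\leq2\varphi_t^{(k)}(s)$. If $q<1$, this is bounded along the sequence $(s_n)$. If $q=1$, then $\E(N_t)\leq1$, and the inequality $\binom{N-1}{k-1}(1-s)^{k-1}s^{N-k}\leq1$ yields
\[
\varphi_t^{(k)}(s)\leq(k-1)!\,(1-s)^{1-k}.
\]
In that case, we also have $1-s_n=\e^{\lambda n+o(n)}$.

Let $\mathbf r$ range over a bounded set, and take $s<1$ close enough to $q$ for the factors $H_1^1$ in \eqref{eq:cohom} not to vanish along the orbit of $s$. This is possible by \eqref{eq:unif}. Iterating \eqref{eq:cohom} $n$ times and using the bounds above, we get $|D(s;i\mathbf r)|\leq\e^{n\Theta(\mathbf r)+o(n)}$, where
\[
\Theta(\mathbf r)=(k-1)\lambda\one_{\{q<1\}}+\sum_{j=1}^k\Re\Psi(r_j)-\Re\Psi\Big(\sum_{j=1}^kr_j\Big).
\]
The function $\Theta$ is continuous. It is negative at $\mathbf r=0$ if $q<1$. If $q=1$, it is negative at $(r,-r,0,\ldots,0)$ for any $r$ with $\Re\Psi(r)<0$. Hence $D(s;i\mathbf r)=0$ for $\mathbf r$ in a non-empty open box and $s$ in a non-empty open interval.

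We now use the exponential moment. Following the rightmost individual at time $t$ gives
\[
\E(\e^{\theta\max Z_t})\,\E(\e^{\theta\max Z_{1-t}})\leq\E(\e^{\theta\max\cZ}),
\]
so $\E(\e^{\theta\max Z_t})<\infty$, and likewise for $\tilde Z_t$. When $0\leq\Re z_j\leq\theta/k$ for all $j$, the variable in the definition of $H_t^k(s;\z)$ is bounded by a constant multiple of $1+\e^{\theta\max Z_t}$. So $D(s;\z)$ is continuous on this product of closed strips, and holomorphic in each variable inside its strip. By Schwarz reflection, such a function of one variable vanishes as soon as it vanishes on an interval of the boundary. Treating the variables one at a time, we get $D(s;i\mathbf r)=0$ for all $\mathbf r\in\R^k$. This extends to all $s\in[0,1)$ by analyticity, and completes the induction.

Finally, $H_t^k(0;i\mathbf r)/k!$ is the Fourier transform of the law of the atoms of $Z_t$, listed in a uniformly random order, on the event $\{N_t=k\}$. Hence $Z_t$ and $\tilde Z_t$ have the same law.
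\end{proof}

\subsection{Point measures with moments of all orders}

\begin{proof}[Proof of Theorem \ref{thm:unique}(b)]
Write $W_t=\crochet{Z_t,\ex_\theta}$. The conditional Jensen inequality gives $\E(W_t^k)\,\E(W_{1-t})^k\leq\E(W_1^k)$, so $W_t$ has moments of all orders. Since $\crochet{Z_t,\ex_z}\leq W_t^{z/\theta}$ for $z\geq\theta$, the Laplace transforms $H_t^k(1;\cdot)$ are finite, and hence analytic, on $(\theta,\infty)^k$. The same holds for $\tilde Z$.

The function $t\mapsto H_t^1(1;z)$ is positive, measurable and multiplicative. So $H_t^1(1;z)=\tilde H_t^1(1;z)=\e^{t\kappa(z)}$, where now $\kappa(z)=\log\E(\crochet{\cZ,\ex_z})$. At $s=1$, the identity \eqref{eq:cohom} reads
\[
D(1;\z)\Big(\e^{\sum_j\kappa(z_j)}-\e^{\kappa(\sum_jz_j)}\Big)=0.
\]
By analyticity, one of the two factors vanishes identically. If it is the second one, then $\kappa''=0$ on $(k\theta,\infty)$. The intensity of $\cZ$ is then carried by a single point, and case (a) applies. Otherwise, we find by induction that $H_t^k(1;\cdot)=\tilde H_t^k(1;\cdot)$ for all $k$. That is, $Z_t$ and $\tilde Z_t$ have the same factorial moment measures.

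As in the proof of Theorem \ref{thm:main}, for $K$ large the variable $Z_1([-L-K,\infty))$ dominates a binomial thinning of $Z_t([-L,\infty))$. The latter therefore has a finite exponential moment of some positive order. So for every bounded measurable $\phi$ vanishing on $(-\infty,-L]$, the law of $\crochet{Z_t,\phi}$ is determined by its moments, and it coincides with that of $\crochet{\tilde Z_t,\phi}$.
\end{proof}

\end{document}
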